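\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{{\it #1:\/}}{$\Box$\vskip 0.08in}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}

\title{The signature of a positive link is negative\\ because a trace is zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We give a short proof that every nontrivial positive link has
negative signature. It rests on the observation that the traces of the two
Goeritz matrices of a reduced diagram cancel.\\
\ \\

Birman, Williams and Rudolph raised the question of the sign of the signature of
Lorenz knots. Rudolph \cite{R} answered it for closed positive braids, and
Murasugi \cite{M} had earlier computed the signature of special alternating
links. Cochran and Gompf \cite{C-G} treated all positive knots, and Przytycki
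\cite{P} all positive links, by changing crossings until a trefoil or a Hopf link
appears. Later Baader, Dehornoy and Liechti \cite{B-D-L} used Goeritz matrices to
obtain a bound linear in the first Betti number.\\
Here we deduce Przytycki's theorem from the rank and the trace of one matrix.
Links are oriented, and the right handed trefoil has signature $-2$.

\begin{theorem}\label{main}
If a nontrivial link $L$ has a diagram in which every crossing is positive, then
$\sigma(L)<0$.
\end{theorem}
\begin{proof}
The signature is additive under split union and vanishes on trivial links, so we
may assume that $L$ has a connected positive diagram. Choose one, $D$, with the
least number $c$ of crossings; then $c\geq 1$. Color its regions black and white
as a checkerboard. At each crossing name the adjacent regions $N,S,E,W$ as in
Fig.~1, where both strands point upward.
\begin{center}
\begin{picture}(60,60)
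\thicklines
\put(5,5){\vector(1,1){50}}
\put(55,5){\line(-1,1){21}}
\put(26,34){\vector(-1,1){21}}
\put(30,52){\makebox(0,0){$N$}}
\put(30,8){\makebox(0,0){$S$}}
\put(54,30){\makebox(0,0){$E$}}
\put(6,30){\makebox(0,0){$W$}}
\end{picture}\\
Fig. 1.
\end{center}
These four regions are distinct. Otherwise the crossing would be nugatory, and
untwisting it would give a smaller connected positive diagram.

Take one real variable $x_R$ for each region $R$, and put
$$q(x)=\sum_{\rm crossings}\Big((x_E-x_W)^2-(x_N-x_S)^2\Big).$$
Opposite regions have the same color, so $q=q_{\rm white}\oplus q_{\rm black}$.
The summands are the two (unreduced) Goeritz forms of $D$. The formula of Gordon
and Litherland (\cite{G-L}; see also \cite[Section 2.2]{C-F}) states that, for
either color $i$,
$$\sigma(L)=\sign q_i-\mu_i ,$$
where $\mu_i$ is the sum of the signs of the crossings at which $E$ and $W$ have
color $i$. Every crossing is positive and is counted for exactly one color, so
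\begin{equation}\label{sum}
2\sigma(L)=\sign q-c .
\end{equation}

By Euler's formula there are $c+2$ regions. The symmetric matrix of $q$
annihilates every vector which is constant on each color, so it has at most $c$
nonzero eigenvalues. Its trace is zero, since each crossing contributes
$1+1-1-1$. Hence it cannot have $c$ positive eigenvalues. Thus $\sign q<c$, and
$\sigma(L)<0$ by (\ref{sum}).
\end{proof}

For example, the usual diagram of the right handed trefoil gives the eigenvalues
$6,-3,-3,0,0$, and (\ref{sum}) reads $2\sigma=-1-3$.

The proof changes no crossing, identifies no knot, and does not distinguish knots
from links. The closest earlier argument is that of \cite{B-D-L}, adapted to
general diagrams in \cite{I-S}. The idea of adding over the two colors and using
Euler's formula comes from \cite{B-D-L}, and the identity (\ref{sum}) is written
out in \cite{C-F}. To estimate the Goeritz forms, the authors of \cite{B-D-L}
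remove certain bigons by crossing changes, count the regions of each type, and
apply the four (or five) color theorem. The new step here is the trace, which
replaces all three when only the sign of $\sigma$ is wanted. It does not give
their linear bound.

The Gordon--Litherland formula holds for all diagrams, positive or not, and it
serves here only as a shortcut. To show this we carry out the same count directly
on the Seifert form. The following argument is not needed for the proof above. It
is longer, but it starts from the definition of the signature.
\vskip 0.08in

\begin{proof}[Second proof of Theorem \ref{main}]
Choose and color $D$ as before, and give each crossing the color of its regions
$N$ and $S$. Draw $D$ on the boundary of a ball, and build a Seifert surface $F$
as follows. From each Seifert circle hang a vertical wall into the ball, cap the
walls by disjoint discs below depth $2$, and attach a half-twisted band at each
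crossing. Smoothing a crossing joins $N$ to $S$, so each wall has a white side
and a black side, and each band lies on the side of its own color.

On $H=H_1(F;\mathbb R)$ put $\langle x,y\rangle=\lk(x,y^++y^-)$, where $y^\pm$
are the two push-offs of $y$. By definition $\sigma(L)=n_+-n_-$, where $n_\pm$
count the positive and negative eigenvalues of this form. A class $x$ is
determined by the algebraic numbers $x_p$ of its passages through the bands $p$.
Let $A$ and $B$ consist of the classes which use only white and only black bands,
respectively. Then $H=A\oplus B$. Indeed, a simple cycle of the Seifert graph
cannot change color: it would pass from one side of a Seifert circle to the
other, and could return only through the same circle. Moreover,
\begin{equation}\label{def}
\langle x,x\rangle=-\sum_p x_p^2\qquad\mbox{if $x\in A$ or $x\in B$.}
\end{equation}
To see this for $A$, carry $x$ on the white bands and on thin strips along the
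tops of the walls. Tilt each strip toward its black side until it is horizontal.
This subsurface is now flat except for the half twists. In its flat part the
contributions of $x^+$ and $x^-$ cancel. The two edges of a band run in opposite
directions and cross positively, so strands running in the same direction cross
negatively, and the band $p$ contributes $-x_p^2$. The same argument applies to
$B$.

Each crossing has two corners of type $N$ or $S$ and two of type $E$ or $W$. So
some region $R$ has $u$ corners of the first kind and $v$ of the second with
$u\geq v$; in particular $u\geq1$. We may assume that $R$ is white. Let $a$ be
the curve on $F$ which follows the boundary of $R$, passing through the bands at
the $u$ corners and otherwise running along the walls at depth $1$. These bands
are white and distinct, so $0\neq a\in A$ and $\langle a,a\rangle=-u$. Let $P$ be
the set of the $v$ black crossings at the other corners of $R$.

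The curve $a$ bounds a disc $\Delta$, made of a copy of $R$ at depth $1$ and of
vertical flaps rising to the $u$ bands. Represent $b\in B$ by a cycle which drops
vertically from the ends of the black bands to depth $2$, and is closed up at
that depth. Then $b^++b^-$ meets $\Delta$ only below the crossings $p\in P$.
There one vertical arc, of weight $\pm b_p$, is adjacent to $R$, and exactly one
of its two push-offs pierces $\Delta$. Hence
$\langle a,b\rangle=\sum_{p\in P}\delta_pb_p$ with signs $\delta_p=\pm1$. Since
$u\geq|P|$, for every real $t$ we have
$$\langle b+ta,b+ta\rangle=-\sum_p b_p^2+2t\sum_{p\in P}\delta_pb_p-ut^2
\leq-\sum_{p\in P}(b_p-\delta_pt)^2\leq0 .$$
The subspace $B\oplus\mathbb Ra$ has codimension $\dim A-1$, so
$n_+\leq\dim A-1$. By (\ref{def}), $n_-\geq\dim A$. Therefore $\sigma(L)\leq-1$.
\end{proof}

The splitting $H=A\oplus B$ comes from the classical decomposition of a diagram
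into special ones \cite{C}, which Stoimenow \cite{S-2} has used to estimate the
signature. Equation (\ref{def}) expresses the definiteness of special alternating
diagrams \cite{M}. What we add is the choice of the region $R$, which makes the
inequality strict.

The trace in the first proof vanishes whatever the signs of the crossings are, so
that proof also gives the following.

\begin{theorem}\label{general}
If a nontrivial link $L$ has a diagram with $c_+$ positive and $c_-$ negative
crossings, then $-c_+<\sigma(L)<c_-$.
\end{theorem}
\begin{proof}
Untwist all nugatory crossings in each connected piece of the diagram; this does
not increase $c_-$. Pieces without crossings have signature $0$, and at least one
piece still has a crossing. By additivity it suffices to prove the upper bound
for such a piece. Multiply the term of each crossing in $q$ by the sign of that
crossing. The summands $q_i$ are again the Goeritz forms, and the
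Gordon--Litherland formula gives $2\sigma=\sign q-(c_+-c_-)$. As before, $q$ has
trace $0$ and rank at most $c_++c_-$, so $\sign q<c_++c_-$ and $\sigma<c_-$. The
mirror image gives the lower bound.
\end{proof}

The negative $(2,n)$ torus link, $n\geq2$, has $c_-=n$ and $\sigma=n-1$, so the
upper bound is attained. For $c_-=1$ Przytycki and Taniyama \cite{P-T} proved the
stronger inequality $\sigma<0$. We do not reprove that result, nor the extension
of Theorem \ref{main} to Tristram--Levine signatures given in \cite{P}.

Theorem \ref{main} was also published independently by Traczyk \cite{T}. I have
not seen his argument; Stoimenow \cite[Section 1.1]{S-1} reports that it has a
gap in the general case.

\begin{thebibliography}{B-D-L}

\bibitem[B-D-L]{B-D-L} S.~Baader, P.~Dehornoy, L.~Liechti, Signature and
concordance of positive knots, {\it Bull. London Math. Soc.} 50, 2018, 166--173;
{\tt arXiv:1503.01946}.

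\bibitem[C-F]{C-F} D.~Cimasoni, L.~Ferretti, On the Kashaev signature conjecture,
{\tt arXiv:2310.16729}.

\bibitem[C-G]{C-G} T.~D.~Cochran, R.~E.~Gompf, Applications of Donaldson's
theorems to classical knot concordance, homology $3$-spheres and property $P$,
{\it Topology} 27(4), 1988, 495--512.

\bibitem[C]{C} P.~R.~Cromwell, Homogeneous links, {\it J. London Math. Soc.} (2)
39, 1989, 535--552.

\bibitem[G-L]{G-L} C.~McA.~Gordon, R.~A.~Litherland, On the signature of a link,
{\it Invent. Math.} 47, 1978, 53--69.

\bibitem[I-S]{I-S} T.~Ito, A.~Stoimenow, Invariants of weakly successively almost
positive links, {\tt arXiv:2208.10728}.

\bibitem[M]{M} K.~Murasugi, On a certain numerical invariant of link types,
{\it Trans. Amer. Math. Soc.} 117, 1965, 387--422.

\bibitem[P]{P} J.~H.~Przytycki, Positive knots have negative signature,
{\it Bull. Polish Acad. Sci.: Math.} 37, 1989, 559--562; {\tt arXiv:0905.0922}.

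\bibitem[P-T]{P-T} J.~H.~Przytycki, K.~Taniyama, Almost positive links have
negative signature, {\it J. Knot Theory Ramifications} 19(2), 2010, 187--289;
{\tt arXiv:0904.4130}.

\bibitem[R]{R} L.~Rudolph, Non-trivial positive braids have positive signature,
{\it Topology} 21, 1982, 325--327.

\bibitem[S-1]{S-1} A.~Stoimenow, Genus generators and the positivity of the
signature, {\it Algebr. Geom. Topol.} 6, 2006, 2351--2393.

\bibitem[S-2]{S-2} A.~Stoimenow, Bennequin's inequality and the positivity of the
signature, {\it Trans. Amer. Math. Soc.} 360, 2008, 5173--5199.

\bibitem[T]{T} P.~Traczyk, Nontrivial negative links have positive signature,
{\it Manuscripta Math.} 61(3), 1988, 279--284.

\end{thebibliography}
\end{document}
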